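# Risk Equivalence between Kernel Regression and Sequence Models for All Lipschitz Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian sequence models are known to reproduce the risk of kernel methods that are linear in the responses. We prove that they reproduce the behavior of every algorithm that evaluates the empirical gradient a fixed number of times and processes the results by Lipschitz maps. The maps need not be linear, smooth, separable, or incoherent with the features. We work in the critical regime, where the number of eigenfunctions in use is proportional to the sample size. There the sequence model acquires a self-consistent noise level and a memory term.

For least squares, under bounds on leverage and fourth moments, the equivalence holds if and only if quadratic forms of the features satisfy a weak law of large numbers. For smooth losses with bounded derivatives, an inhomogeneous Gaussian model is asymptotically exact whenever the leverage and the empirical covariance are bounded, with no further condition on the features. As an application, we determine the asymptotic risk of kernel ridge regression with an arbitrary additional convex penalty, including inner-product kernels on the sphere at sample sizes $n\asymp d^D$.

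## 1 Introduction

Suppose that $n$ independent pairs $(x_i,y_i)$ are drawn from
$$y=f^*(x)+\varepsilon,\qquad x\sim\mu,\qquad \mathbb E[\varepsilon\mid x]=0,\qquad \mathbb E\varepsilon^2=\sigma^2 .$$
We estimate $f^*$ by $g_\theta=\langle e(\cdot),\theta\rangle$, where $e=(e_1,\dots,e_p)$ collects the leading eigenfunctions of a kernel. Let $\theta^*$ be the coefficient vector of $f^*$. The Gaussian sequence model replaces the sample by the single observation $z=\theta^*+\sigma\xi/\sqrt n$, with $\xi$ standard Gaussian.

Li, Cheng, Chen and Lin [1] proved that this replacement preserves the risk of Lipschitz spectral algorithms. Their theorem has two restrictions. The estimator must be linear in the responses, with a filter chosen in advance, and the effective dimension must be $o(n)$. Methods that select features, learn the kernel, or tune themselves are nonlinear. They are also often run with about as many parameters as observations.

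We treat nonlinear algorithms in the regime $p\asymp n$. Consider any procedure of the form
$$\theta_t=F_t(G_1,\dots,G_{t-1}),\qquad G_t=\frac1n\sum_{i=1}^n e(x_i)\big(y_i-g_{\theta_t}(x_i)\big),\qquad t\le T,\tag{1}$$
with Lipschitz maps $F_t$. In the classical sequence model, the negative gradient $G_t$ would be $z-\theta_t$. We prove that the algorithm behaves as though it had received
$$G_t=z_t-\theta_t-\sum_{s<t}b_{ts}(z_s-\theta_s),\qquad z_t=\theta^*+\frac{\xi_t}{\sqrt n}.\tag{2}$$
The Gaussian noise $\xi_t$ has independent coordinates, whose variance is the prediction error of $\theta_t$. The scalars $b_{ts}$ are normalized degrees of freedom.

Theorem 3.1 couples the two trajectories and gives a necessary and sufficient condition for the coupling to exist. Theorem 3.2 covers general losses, and features that violate this condition. Corollaries 4.1 and 4.2 reduce the risk of convex regularization to two scalar equations.

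The obstacle is that a Lipschitz map may be tailored to the features. It has no higher derivatives to expand, and it can move the iterate into a direction in which the features are far from Gaussian.

Our proof adds a small Gaussian perturbation to each gradient. The influence of one observation, through all later nonlinear steps, is then an explicit likelihood ratio. Two applications of the Gaussian Poincaré inequality linearize the averages of this ratio over the input space. The error is a third moment of the inner product of two independent feature vectors. This moment vanishes automatically when the empirical covariance is bounded.

### 1.1 Related work

#### 1.1.1 Learning curves of spectral algorithms

Beyond the regime of [1], deterministic risk formulas are known for ridge regression [2], kernel ridge regression [3], and analytic spectral filters [4]. These results assume concentration of the features and use resolvents, so they concern linear estimators. Input-dependent weights of the kind used in Theorem 3.2 appear in the replica calculations of Malzahn and Opper [5].

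#### 1.1.2 State evolution

For Gaussian designs, recursion (2) is known. It follows from state evolution [6], its nonseparable version [7], and the reduction of first-order methods to message passing [8]. The equations in Corollary 4.1 are likewise known for Gaussian designs [9, 10]. Our passage from an algorithm to a convex estimator follows [9, 11]. The contribution here is that these descriptions hold for dependent, non-Gaussian features and all Lipschitz maps.

#### 1.1.3 Universality

Universality has been proved for separable algorithms with independent design entries [12]. The closest nonseparable result is that of Lovig, Wang and Fan [13]. It requires independent entries, and nonlinearities that can be approximated by polynomials with a bounded composition property.

Results for regularized estimators use coordinatewise delocalization [14], approximately Gaussian projections on the parameter set [15], or separable penalties [16]. Departures from universality are studied in [17]. To our knowledge, Theorem 3.1 is new even for independent Rademacher entries. Its condition on quadratic forms is the one used by Bai and Zhou [18] and Yaskov [19] for the Marchenko–Pastur law.

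#### 1.1.4 Gaussian approximation

The proof draws on Lindeberg's replacement method [20] and on second-order Poincaré inequalities [21]. Dembo, Lubetzky and Zeitouni [22] combined replacement with a Gaussian change of measure for spin glass dynamics with independent couplings.

## 2 Preliminaries

### 2.1 Kernel coordinates

Let $(\lambda_j,e_j)$ be the Mercer eigenpairs of a kernel with RKHS $\mathcal H$. The main theorems use only the orthonormality relation $\int ee^\top d\mu=I_p$. Set
$$\theta^*=\mathbb E[y\,e(x)],\qquad \sigma_p^2=\mathbb Ey^2-\|\theta^*\|^2,\qquad W=\frac1n\sum_{i=1}^ne(x_i)e(x_i)^\top .$$
Then
$$\|g_\theta-f^*\|_{L^2(\mu)}^2=\sigma_p^2-\sigma^2+\|\theta-\theta^*\|^2 .$$
The target need not lie in the span of the features, and the noise may be heteroscedastic.

The input space, the distribution, the features, and the algorithm may all vary with $n$. Constants named in the assumptions are fixed, and $C$ denotes a constant that depends only on them.

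### 2.2 Lipschitz algorithms

A *Lipschitz algorithm* consists of a fixed number $T$ of $L$-Lipschitz maps $F_t:(\mathbb R^p)^{t-1}\to\mathbb R^p$ with $\|F_t(0)\|\le L$. In particular, $\theta_1$ is deterministic. The algorithm is run as in (1) and returns $g_{\theta_T}$.

Examples include preconditioned and accelerated gradient descent, proximal gradient descent for any convex penalty minimized at zero, and iterations with a Lipschitz denoiser.

We compare the laws of random vectors by
$$\mathsf d(X,Y)=\inf\ \mathbb E\min\{1,\|X-Y\|\},$$
where the infimum is over couplings. By Kantorovich duality, this is the supremum of $\mathbb E\Phi(X)-\mathbb E\Phi(Y)$ over functions with $|\Phi(a)-\Phi(a')|\le\min\{1,\|a-a'\|\}$.

### 2.3 The self-consistent sequence model

Let $b$ be a strictly lower triangular $T\times T$ matrix, and let $\Gamma$ be a positive semidefinite $T\times T$ matrix. The *$(b,\Gamma)$-recursion* runs the maps $F_t$ on the gradients (2), with $(\xi_t)_{t\le T}\sim\mathcal N(0,\Gamma\otimes I_p)$. It is *consistent* if
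$$\Gamma_{ts}=\sigma_p^2+\mathbb E\langle\theta_t-\theta^*,\theta_s-\theta^*\rangle\quad(s\le t),\qquad (b\Gamma)_{ts}=\frac{\mathbb E\langle\theta_t,\xi_s\rangle}{\sqrt n}\quad(s<t).\tag{3}$$

These equations are solved one row at a time, because $\theta_t$ is a Lipschitz function of $z_1,\dots,z_{t-1}$. If this function is smooth, Gaussian integration by parts gives the solution
$$b_{ts}=\frac1n\,\mathbb E\operatorname{div}_{z_s}\theta_t .$$
In general, mollify the function and take a limit point of these coefficients. The resulting $b$ and $\Gamma$ are bounded in terms of $L$, $T$, $p/n$ and $\mathbb Ey^2$.

All consistent recursions have the same law, by Lemma C.1. We denote their trajectory by $(\theta_t^{\mathsf{seq}},G_t^{\mathsf{seq}})$ and their risk by
$$\mathcal E_n^{\mathsf{seq}}=\Gamma_{TT}-\sigma^2 .$$

### 2.4 Gaussian calculus

Let $\gamma$ be a standard Gaussian vector, and let $\|\cdot\|_F$ be the Euclidean norm of a tensor. We use three standard facts.

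- **(G1)** For locally Lipschitz $H$, we have $\mathbb E\|H(\gamma)-\mathbb EH(\gamma)\|_F^2\le\mathbb E\|\nabla H(\gamma)\|_F^2$. Real Lipschitz functions of $\gamma$ are sub-Gaussian.
- **(G2)** The Hermite tensors $H_1=\gamma$, $H_2=\gamma\gamma^\top-I,\dots$ satisfy
$$e^{\langle a,\gamma\rangle-\|a\|^2/2}=1+\sum_{k\ge1}\frac{\langle H_k,a^{\otimes k}\rangle}{k!}.$$
Different orders are orthogonal, and $\mathbb E\langle H_k,N\rangle^2=k!\,\|N\|_F^2$ for symmetric $N$.
- **(G3)** For positive semidefinite $A$ and $A'$, the Powers–Størmer inequality gives $\mathbb E\|A^{1/2}\gamma-A'^{1/2}\gamma\|^2\le\|A-A'\|_{\mathrm{tr}}$.

## 3 Main Results

### 3.1 Feature assumptions

**Assumption 1 (Critical scale).** For some $M\ge1$, we have $p\ge n/M$ and $\|e(x)\|^2\le Mn$ for all $x$.

Integrating the second bound gives $p\le Mn$.

**Assumption 2 (Fourth moments).** We have $\mathbb Ey^4\le M$, and $\mathbb E\langle e(x),a\rangle^4\le M\|a\|^4$ for all $a\in\mathbb R^p$.

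**Condition 1 (Quadratic forms).** As $n\to\infty$,
$$\sup_{\|A\|\le1}\operatorname{Var}\Big(\frac1n\langle e(x),Ae(x)\rangle\Big)\longrightarrow0 .$$

### 3.2 Risk equivalence

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold.*

*(a) Under Condition 1, every Lipschitz algorithm can be coupled with its sequence model so that*
$$\sum_{t\le T}\mathbb E\Big[\|\theta_t-\theta_t^{\mathsf{seq}}\|^2+\|G_t-G_t^{\mathsf{seq}}\|^2\Big]\longrightarrow0 .$$
*In particular,*
$$\mathbb E\,\Big|\,\|g_{\theta_T}-f^*\|_{L^2(\mu)}^2-\mathcal E_n^{\mathsf{seq}}\Big|\longrightarrow0 .$$

*(b) If Condition 1 fails, there are responses with $|y|\le1$ and a linear algorithm with $T=2$ for which the difference between the expected risk and $\mathcal E_n^{\mathsf{seq}}$ does not tend to zero.*

Part (a) applies to every sequence of problems. It is therefore uniform over all response distributions and algorithms with given $M$, $L$ and $T$.

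### 3.3 General losses and general features

A Gaussian description survives without Assumption 2 and Condition 1. We need only a bounded empirical covariance.

**Assumption 3 (Bounded covariance).** For every $k$, $\sup_n\mathbb E\|W\|^k<\infty$.

Assumptions 1 and 2 imply Assumption 3, by Lemma C.2.

In this subsection the label $y$ may take values in any measurable space. Let $\chi_t(y,v_1,\dots,v_t)$ be real functions that are $C^4$ in $v$. Assume that they and their derivatives up to order four are bounded by a fixed constant. Fix $\alpha\in(0,1]$, and run the algorithm with
$$G_t=\frac1n\sum_{i=1}^ne(x_i)\,\chi_t\big(y_i,g_{\theta_1}(x_i),\dots,g_{\theta_t}(x_i)\big)+\frac{\alpha\,\omega_t}{\sqrt n},\tag{4}$$
where the $\omega_t$ are independent standard Gaussian vectors. This includes logistic and smooth robust losses. Under Assumption 3, the added noise changes the trajectory by at most $C\alpha$ in $\mathsf d$.

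The *inhomogeneous Gaussian model* is the recursion $\tilde\theta_t=F_t(\tilde G_1,\dots,\tilde G_{t-1})$ with
$$\tilde G_t=A_t(\tilde\theta)+I_t,\qquad I_t=\frac{\Xi_t+\alpha\omega_t}{\sqrt n},$$
$$A_t(\theta)=\int e(x)\Big[a_t(x)-\sum_{s\le t}w_{ts}(x)\langle e(x),\theta_s-\mathbb E\tilde\theta_s\rangle\Big]d\mu(x).\tag{5}$$
The process $\Xi$ is centered Gaussian and independent of $\omega$, with
$$\operatorname{Cov}(\Xi_t,\Xi_s)=C_{ts}:=\int c_{ts}\,ee^\top d\mu .$$

The coefficients are defined inductively. Put
$$J_{ts}=\mathbb E\,\frac{\partial\tilde\theta_t}{\partial I_s},\qquad \ell_{ts}(x)=\frac1n\langle e(x),J_{ts}e(x)\rangle\qquad(s<t).$$
The derivative exists almost surely because the inputs $I_s$ have a joint density. For each $x$, let $V$ be a Gaussian vector with the mean and covariance of $(g_{\tilde\theta_t}(x))_t$. Draw $y$ independently from its conditional law given $x$, and solve
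$$\hat V_t=V_t+\sum_{s<t}\ell_{ts}(x)r_s,\qquad r_t=\chi_t(y,\hat V_1,\dots,\hat V_t).\tag{6}$$
Then set
$$a_t(x)=\mathbb Er_t,\qquad w_{ts}(x)=-\mathbb E\frac{\partial r_t}{\partial V_s},\qquad c_{ts}(x)=\mathbb E[r_tr_s].$$
Equation (6) describes one observation placed at $x$. The number $\ell_{ts}(x)$ measures its effect on its own later prediction.

**Theorem 3.2.** *Under Assumptions 1 and 3, every Lipschitz algorithm run with the gradients (4) satisfies*
$$\mathsf d\big((\theta_t,G_t)_{t\le T},\,(\tilde\theta_t,\tilde G_t)_{t\le T}\big)\longrightarrow0 .$$

Assumption 1 alone is not enough. Define
$$\eta_n=n^{-3}\iint\langle e(x),e(x')\rangle^4\,d\mu(x)\,d\mu(x').$$

**Proposition 3.3.** *Suppose Assumption 1 holds and $\eta_n\not\to0$. Then the conclusion of Theorem 3.2 fails for $T=1$, $\chi_1=y$, and independent Rademacher labels.*

**Remark 3.4 (The regime $p\ll n$).** For small $p$, a nonlinear comparison is elementary. Suppose $\|e\|^2\le Mp$ and $p\log(2p)=o(n)$. Suppose also that the noise is $\mathcal N(0,\sigma^2)$ independently of $x$, and that $f^\perp=f^*-g_{\theta^*}\to0$ in $L^2$.

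The negative gradient at $\theta$ is then
$$W(\theta^*-\theta)+\frac{\sigma W^{1/2}\xi}{\sqrt n}+\frac1n\sum_ie(x_i)f^\perp(x_i),$$
with $\xi$ standard Gaussian. The matrix Chernoff inequality gives $\|W-I\|\to0$ in probability, and the last term has mean square $o(p/n)$. Hence the expression equals $z-\theta$ up to $o_{\mathbb P}(\|\theta-\theta^*\|+\sqrt{p/n})$, uniformly in $\theta$. This argument is unavailable when $p\asymp n$, since $W$ is then far from $I$.

### 3.4 Verifying the conditions

**Proposition 3.5.** *Fix $D\ge1$ and let $n\asymp d^D$. Let $e$ be an orthonormal basis, in $L^2(\mu)$, of the polynomials of degree at most $D$.*

*(a) If $\mu$ is uniform on $\mathbb S^{d-1}$ or on $\{\pm1\}^d$, then Assumption 1, the feature bound in Assumption 2, and Condition 1 hold.*

*(b) Let $\mu$ be a mixture of invertible affine images of these measures, with weights bounded below. Then Assumptions 1 and 3 hold.*

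Theorem 3.2 thus covers arbitrarily anisotropic mixtures.

In contrast, take the trigonometric polynomials with frequencies in a cube, on a torus of fixed dimension, with $p\asymp n$. The Dirichlet kernel exceeds $p/2$ on a set of measure of order $1/p$. Hence $\eta_n\gtrsim1$, and Proposition 3.3 applies.

## 4 Applications

### 4.1 Convex regularization

Let $\Psi:\mathbb R^p\to(-\infty,\infty]$ be proper, closed and convex, with a minimum at $0$. Define
$$\hat\theta\in\arg\min_\theta\Big\{\frac1{2n}\sum_{i=1}^n(y_i-g_\theta(x_i))^2+\Psi(\theta)\Big\},\qquad \pi_w(z)=\arg\min_\theta\Big\{\frac w2\|z-\theta\|^2+\Psi(\theta)\Big\}.$$
Thus $\pi_w$ is the estimator with penalty $\Psi/w$ in the sequence model. For $z=\theta^*+\tau\gamma/\sqrt n$, consider the equations
$$\tau^2=\sigma_p^2+\mathbb E\|\pi_w(z)-\theta^*\|^2,\qquad w=1-\frac1n\,\mathbb E\operatorname{div}\pi_w(z).\tag{7}$$

**Corollary 4.1.** *Suppose Assumptions 1 and 2 and Condition 1 hold, and $\sigma_p>0$. There is $c_0=c_0(M)>0$ with the following property. Suppose that*
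$$\Psi(\theta)-\frac\kappa2\|(I-\Pi)\theta\|^2$$
*is convex, for a fixed $\kappa>0$ and an orthogonal projection $\Pi$ of rank at most $c_0n$. Then (7) has a solution with $w,\tau>0$. For every such solution,*
$$\mathsf d\big(\hat\theta,\pi_w(z)\big)\to0,\qquad \|g_{\hat\theta}-f^*\|_{L^2(\mu)}^2=\tau^2-\sigma^2+o_{\mathbb P}(1).$$

If $p\le c_0n$, we may take $\Pi=I$, and no curvature is required of $\Psi$.

For $\Psi(\theta)=\frac\lambda2\|g_\theta\|_{\mathcal H}^2$, the map $\pi_w$ multiplies $z_j$ by $\lambda_j/(\lambda_j+\lambda/w)$. This is the ridge rule of [1], with $\lambda$ replaced by $\lambda/w$ and $\sigma$ by $\tau$. In this case (7) is the formula of [2, 3].

### 4.2 High-dimensional spherical kernels

Let $\mu$ be uniform on $\mathbb S^{d-1}$. Let $k(x,x')=\sum_j\mathsf a_j\langle x,x'\rangle^j$ be given by a fixed $C^\infty$ function on $[-1,1]$, with all $\mathsf a_j>0$. This kernel has infinite rank.

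Write $k_>$ for its component on the harmonics of degree above $D$. Write $\theta(g)$ for the coefficients of $g$ in degrees at most $D$. For any proper closed convex $\Psi_0$ with a minimum at $0$, let
$$\hat g=\arg\min_{g\in\mathcal H}\Big\{\frac1{2n}\sum_{i=1}^n(y_i-g(x_i))^2+\frac\lambda2\|g\|_{\mathcal H}^2+\Psi_0(\theta(g))\Big\}.$$

**Corollary 4.2.** *Suppose $n\asymp d^D$, $\lambda\asymp1/n$, $\mathbb Ey^4=O(1)$ and $\sigma>0$. Let $(w,\tau)$ solve (7) for*
$$\Psi(\theta)=(1+\varsigma)\Big(\frac\lambda2\sum_{j\le p}\frac{\theta_j^2}{\lambda_j}+\Psi_0(\theta)\Big),\qquad\varsigma=\frac{k_>(x,x)}{n\lambda}.$$
*Then $\|\hat g-f^*\|_{L^2(\mu)}^2=\tau^2-\sigma^2+o_{\mathbb P}(1)$.*

### 4.3 Learned features

The penalty $\Psi_0$ may be an $\ell^1$ norm in any basis, a multiple kernel learning penalty, or a matrix or tensor nuclear norm. It may also be the variation norm of an infinitely wide two-layer network with a polynomial activation. No relation between the penalty and the eigenfunctions has to be checked.

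Theorem 3.1 also covers nonconvex training. As in the over-parameterized sequence models of [23], write $\theta_j=a_j\beta_j/\sqrt n$ with bounded initial values. Update both factors by gradient descent, with the coordinates of $\sqrt n\,G_t$ clipped at a fixed level. Over a fixed number of steps the factors stay bounded, so this is a Lipschitz algorithm. Its whole training path is therefore reproduced by the sequence model.

## 5 Conclusion

In the critical regime, the reduction of kernel regression to a sequence model does not depend on linearity of the estimator. Under leverage and fourth moment bounds, a single condition on the features decides it for all Lipschitz algorithms. When that condition fails, a bounded empirical covariance still forces Gaussian dynamics, with weights that depend on the input.

The results have several limits. The number of steps is fixed, and we give no convergence rate. The error is additive, so the theorems complement rather than contain the relative bounds of [1] for vanishing risks. Eigenfunctions beyond the first $O(n)$ are handled only through the ridge penalty in Corollary 4.2. Finally, Proposition 3.3 shows that the Gaussian model fails for localized features, and we do not identify what replaces it.

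## Appendix A. Linearization of Gaussian Fields

Assumption 1 holds throughout the appendices. Put $u_x=e(x)/\sqrt n$, so that $\|u_x\|^2\le M$ and $n\int u_xu_x^\top d\mu=I$. For $\psi\in L^2(\mu)$,
$$\Big\|\int e\,\psi\,d\mu\Big\|\le\|\psi\|_{L^2},\qquad \Big\|\int ee^\top\psi\,d\mu\Big\|_F^2\le Mn\|\psi\|_{L^2}^2 .\tag{8}$$
The first bound is Bessel's inequality. The second follows from $2|\psi(x)\psi(x')|\le\psi(x)^2+\psi(x')^2$ and $\int\langle e(x),e(x')\rangle^2d\mu(x')=\|e(x)\|^2$.

Since $n\iint\langle u_x,u_{x'}\rangle^2=p/n\le M$, the Cauchy–Schwarz inequality gives
$$\delta_n:=n\iint|\langle u_x,u_{x'}\rangle|^3\,d\mu\,d\mu\le\sqrt{M\eta_n}.$$

**Lemma A.1 (Bounded covariance forces delocalization).** *Under Assumption 3, $\eta_n\to0$. Hence $\delta_n\to0$.*

*Proof.* Fix $\epsilon>0$. Let $U_x=\{x':|\langle u_x,u_{x'}\rangle|\ge\epsilon\}$ and $m(x)=n\mu(U_x)$. Then $m\le M/\epsilon^2$ and
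$$\eta_n\le M\epsilon^2+M^4\int m\,d\mu .$$
It suffices to show that $\int m\,d\mu\to0$. Suppose instead that $\int m\,d\mu\ge2c>0$ along a subsequence. Then $\mu\{m\ge c\}\ge c\epsilon^2/M$.

Fix an integer $J$. If $U$ is a union of at most $J$ sets $U_x$, symmetry gives
$$\int n\mu(U_x\cap U)\,d\mu(x)=\int_Um\,d\mu=O(1/n).$$
For large $n$, we can therefore choose $x^1,\dots,x^J$ successively so that each of the disjoint sets $U_{x^j}\setminus\bigcup_{i<j}U_{x^i}$ has measure at least $c/(2n)$.

The numbers of observations in these sets are asymptotically independent Poisson variables with means in $[c/2,M/\epsilon^2]$. Given $k$, choose $J$ so large that one of these numbers is at least $k$ with limiting probability above $1/2$. For that index,
$$\langle u_{x^j},Wu_{x^j}\rangle\ge k\epsilon^2,$$
so $\|W\|\ge k\epsilon^2/M$. Since $k$ is arbitrary, this contradicts Assumption 3. ∎

Let $v_1,\dots,v_m\in\mathbb R^p$ be $K$-Lipschitz functions of a standard Gaussian vector $\gamma$. Define
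$$X(x)=(\langle u_x,v_a\rangle)_{a\le m},\qquad \bar X=X-\mathbb EX .$$
By (G1), $\bar X(x)$ is sub-Gaussian uniformly in $x$.

Call a measurable function $\phi(x,\cdot)$ *$k$-regular* if it is $C^k$ and its derivatives of orders $0,\dots,k$ at a point $X'$ are bounded by $Ke^{K|X'-\mathbb EX(x)|}$. We write $\phi$ for $\phi(x,X(x))$, and set
$$\phi^\perp=\phi-\mathbb E\phi-\langle\mathbb E\nabla\phi,\bar X\rangle .$$
All these expectations are over $\gamma$, with $x$ fixed.

**Lemma A.2 (Linearization).** *The following bounds hold with $C=C(K,M,m)$.*

*(a) If $\phi$ is 1-regular, then $\mathbb E\|\int ee^\top(\phi-\mathbb E\phi)\,d\mu\|_F^2\le Cn\delta_n$.*

*(b) If $\phi$ is 2-regular, then $\mathbb E\|\int e\,\phi^\perp d\mu\|^2\le C\delta_n$.*

*(c) If $\phi$ is 3-regular and $X^\circ(x)$ is Gaussian with the mean and covariance of $X(x)$, then*
$$\int\big|\mathbb E\phi(x,X(x))-\mathbb E\phi(x,X^\circ(x))\big|\,d\mu\le C\delta_n^{1/2}.$$

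*Proof.* The derivative of $n\int u_x^{\otimes k}\phi\,d\mu$ with respect to $\gamma$ is a sum over $a$. Its $a$th term is the tensor $n\int u_x^{\otimes(k+1)}\partial_a\phi\,d\mu$, composed in its last index with the Jacobian of $v_a$. That Jacobian has operator norm at most $K$. Thus (G1) gives
$$\mathbb E\Big\|n\int u_x^{\otimes k}(\phi-\mathbb E\phi)\,d\mu\Big\|_F^2\le C\sum_a\mathbb E\Big\|n\int u_x^{\otimes(k+1)}\partial_a\phi\,d\mu\Big\|_F^2 .\tag{9}$$

For $k=2$, each term on the right equals
$$n^2\iint\langle u_x,u_{x'}\rangle^3\,\mathbb E[\partial_a\phi(x)\,\partial_a\phi(x')]\,d\mu\,d\mu\le Cn\delta_n .$$
This proves (a).

For (b), apply (9) to $\phi^\perp$ with $k=1$. Since $\partial_a\phi^\perp=\partial_a\phi-\mathbb E\partial_a\phi$, part (a) bounds the right side by $Cn\delta_n$. Dividing by $n$ gives (b).

For (c), multiply $\phi$ by a sign depending on $x$ to remove the absolute value. Take $X^\circ$ independent of $X$, and set
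$$X_\tau=\mathbb EX+\sqrt\tau\,\bar X+\sqrt{1-\tau}\,\bar X^\circ .$$
Let $\psi_{a,\tau}(x,X)$ be the expectation of $\partial_a\phi(x,X_\tau)$ over $X^\circ$. This function is 2-regular, with a constant independent of $\tau$. Gaussian integration by parts in $X^\circ$ gives
$$\frac d{d\tau}\mathbb E\phi(x,X_\tau)=\frac1{2\sqrt\tau}\sum_a\mathbb E\big[\bar X_a\,\psi_{a,\tau}^\perp\big].$$
The $\mu$-integral of the $a$th expectation is
$$n^{-1/2}\,\mathbb E\Big\langle v_a-\mathbb Ev_a,\int e\,\psi_{a,\tau}^\perp d\mu\Big\rangle .$$
By (G1), $\mathbb E\|v_a-\mathbb Ev_a\|^2\le K^2p$. Part (b) therefore bounds this expression by $C\delta_n^{1/2}$. Integrate over $\tau\in[0,1]$. ∎

The next lemma connects a Gaussian likelihood ratio with equation (6). Fix $x$ and $\varrho>0$. For real vectors $Z$ and $V$, define
$$\rho_s=\chi_s(y,V_1,\dots,V_s),\qquad \Lambda_t=\exp\sum_{s\le t}\Big(\frac{\rho_sZ_s}{\varrho}-\frac{\rho_s^2\|u_x\|^2}{2\varrho^2}\Big),$$
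$$\phi_{t,k}(x,Z,V)=\mathbb E_{y\mid x}\big[\Lambda_{t-1}\rho_t^k\big].\tag{10}$$

**Lemma A.3 (Gaussian tilting).** *Let $(Z,V)$ be jointly Gaussian, with $V$ distributed as in (6) and the $Z_s$ independent $\mathcal N(0,\|u_x\|^2)$. Suppose $\operatorname{Cov}(V_t,Z_s)$ equals $\varrho\,\ell_{ts}(x)$ for $s<t$ and vanishes otherwise. Then*
$$\mathbb E\phi_{t,1}=a_t,\qquad\mathbb E\phi_{t,2}=c_{tt},\qquad\mathbb E\,\partial_{Z_s}\phi_{t,1}=\frac{c_{ts}}\varrho\ \ (s<t),\qquad\mathbb E\,\partial_{V_s}\phi_{t,1}=-w_{ts}\ \ (s\le t).$$

*Proof.* The case $u_x=0$ is immediate. Otherwise write
$$V=V^\perp+\varrho\,\ell Z/\|u_x\|^2,$$
with $V^\perp$ independent of $Z$. Given $(V^\perp,y)$, the variable $\rho_s$ depends only on $Z_1,\dots,Z_{s-1}$.

Under the measure with density $\Lambda_{t-1}$, the variables $Z_s'=Z_s-\rho_s\|u_x\|^2/\varrho$, for $s<t$, are therefore independent $\mathcal N(0,\|u_x\|^2)$. They are also independent of $(V^\perp,y)$. Up to time $t$, the vector $V'=V^\perp+\varrho\,\ell Z'/\|u_x\|^2$ has the original law of $V$, and $V=V'+\ell\rho$. Hence $\rho$ has the law of the solution $r$ of (6).

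This gives the first two identities. The third follows because $\partial_{Z_s}\Lambda_{t-1}=\Lambda_{t-1}\rho_s/\varrho$. The first identity holds for every choice of the mean of $V$, and differentiating in that mean gives the fourth. ∎

## Appendix B. Equivalence with the Inhomogeneous Gaussian Model

We first record bounds on model (5). By (8), the Lipschitz constant of $A_t$ is at most $C\sup|w|$. A Lipschitz bound on $I\mapsto\tilde\theta_t$ bounds $J_{ts}$ and $\ell_{ts}$. Through (6), it then bounds $w_{ts}$. Induction on $t$ gives
$$\operatorname{Lip}(I\mapsto\tilde\theta_t)+\|J_{ts}\|+\sup_x\big(|\ell_{ts}(x)|+|w_{ts}(x)|\big)\le C .\tag{11}$$
This constant depends only on $M$, $L$, $T$ and the first derivatives of the $\chi_t$.

In the rest of this appendix, constants may also depend on $\alpha$ and on the other bounds for the $\chi_t$. In particular, $\|C_{ts}\|\le C$.

### B.1 Proof of Theorem 3.2

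For $\vartheta\in[0,1]$, let $N_\vartheta$ be Poisson with mean $\vartheta n$. Define *system $\vartheta$* by $\theta_t=F_t(G_1,\dots,G_{t-1})$ and
$$G_t=\frac1n\sum_{i\le N_\vartheta}e(x_i)\chi_t\big(y_i,(g_{\theta_s}(x_i))_{s\le t}\big)+(1-\vartheta)A_t(\theta)+\frac{\sqrt{1-\vartheta}\,\Xi_t+\alpha\omega_t}{\sqrt n}.\tag{12}$$
The sample, $N_\vartheta$, $\Xi$ and $\omega$ are independent. The maps $A_t$ and the law of $\Xi$ are those of (5). System $0$ is therefore the inhomogeneous Gaussian model.

Let $W_\vartheta=n^{-1}\sum_{i\le N_\vartheta}e(x_i)e(x_i)^\top$. Splitting the sample into blocks of size $n$ shows that all moments of $\|W_\vartheta\|$ are bounded. The first term of (12) has norm at most $C(\|W_\vartheta\|N_\vartheta/n)^{1/2}$, and it is $C\|W_\vartheta\|$-Lipschitz in $\theta$. Hence all moments of $\|G_t\|$ and $\|\theta_t\|$ are bounded, uniformly in $\vartheta$.

The same bounds, with $|N_1-n|=O_{\mathbb P}(\sqrt n)$, show that system $1$ is within $o(1)$ of (4) in $\mathsf d$. It remains to prove the following statement, by induction on $t$:

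> **(H$_t$)** Uniformly in $\vartheta$, the laws of $(\omega_s/\sqrt n,\,G_s)_{s\le t}$ in system $\vartheta$ and in system $0$ are within $o(1)$ in $\mathsf d$.

Statement (H$_0$) is empty. Assume (H$_{t-1}$).

**Step 1: the derivative along the interpolation.** Fix $\beta\in(0,1)$. Enlarging the probability space, write
$$\omega=\sqrt{1-\beta^2}\,\omega^\circ+\beta\zeta,$$
with $\omega^\circ$ and $\zeta$ independent standard Gaussian. Equivalently, $\zeta=\beta\omega+\sqrt{1-\beta^2}\,\omega^\perp$, where $\omega^\perp$ is independent of the whole system. Set $\varrho=\alpha\beta$.

We have $\mathbb E\|\omega-\omega^\circ\|/\sqrt n\le2\beta\sqrt{MT}$. It therefore suffices to prove (H$_t$) with $\omega^\circ$ in place of $\omega$, for each fixed $\beta$. From now on, constants may depend on $\beta$.

Let $\Phi$ be a test function for $\mathsf d$, evaluated at $(\omega_s^\circ/\sqrt n,G_s)_{s\le t}$. Let $\mathcal F_0$ be generated by the sample, $N_\vartheta$, $\Xi$ and $\omega^\circ$. Write (12) as
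$$G_s=m_s(G_1,\dots,G_{s-1})+\varrho\,\zeta_s/\sqrt n .$$
Given $\mathcal F_0$, the density of $(G_s)_{s\le t}$ at a point $g$ is a constant multiple of
$$\exp\Big(-\frac n{2\varrho^2}\sum_{s\le t}\|g_s-m_s(g)\|^2\Big).$$

For fixed $g$, the iterates are fixed. The vector $m(g)$ is then the sum of a compound Poisson variable of rate $\vartheta n$, the drift $(1-\vartheta)A$, a Gaussian vector with covariance $(1-\vartheta)(C_{ss'})/n$, and a term free of $\vartheta$.

Adding an observation $(x,y)$ multiplies the density by $\Lambda_t$ from (10), evaluated at
$$Z_s(x)=\langle u_x,\zeta_s\rangle,\qquad V_s(x)=g_{\theta_s}(x).$$
Differentiating the Poisson rate, the drift, and the covariance gives
$$\frac d{d\vartheta}\mathbb E_\vartheta\Phi=\mathbb E_\vartheta[\Phi\,S],$$
where
$$S=n\int\mathbb E_{y\mid x}(\Lambda_t-1)\,d\mu-\frac{\sqrt n}\varrho\sum_{s\le t}\langle A_s(\theta),\zeta_s\rangle-\frac1{2\varrho^2}\Big(\sum_{s,s'\le t}\langle\zeta_s,C_{ss'}\zeta_{s'}\rangle-\sum_{s\le t}\operatorname{tr}C_{ss}\Big).$$
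For each $n$, $\sup_\vartheta\mathbb E_\vartheta|S|$ is finite. Fubini's theorem thus justifies the identity in integrated form.

**Step 2: the Hermite expansion.** Put $N_{j,k}=n\int u_x^{\otimes k}\phi_{j,k}\,d\mu$. Telescoping $\Lambda_t-1$ and using (G2), we obtain $S=\sum_{j\le t}S_j$ with
$$S_j=\frac{\langle\zeta_j,R_{j,1}\rangle}\varrho+\frac{\langle H_2(\zeta_j),R_{j,2}\rangle}{2\varrho^2}+\sum_{k\ge3}\frac{\langle H_k(\zeta_j),N_{j,k}\rangle}{k!\,\varrho^k},$$
$$R_{j,1}=N_{j,1}-\sqrt nA_j(\theta)-\frac1\varrho\sum_{s<j}C_{js}\zeta_s,\qquad R_{j,2}=N_{j,2}-C_{jj}.$$
The coefficients of $S_j$ depend only on $\mathcal F_0$ and $\zeta_1,\dots,\zeta_{j-1}$. Hence the $S_j$ are martingale differences, and $\mathbb E[S\mid\mathcal F_0]=0$.

Given $\mathcal F_0$, the function $\Phi$ is Lipschitz in $\zeta$ with constant $C(1+\|W_\vartheta\|)^T/\sqrt n$. By (G1) and the Cauchy–Schwarz inequality,
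$$|\mathbb E_\vartheta[\Phi S]|\le Cn^{-1/2}(\mathbb E_\vartheta S^2)^{1/2}.$$
We must therefore show that $\mathbb E_\vartheta S^2=o(n)$, uniformly in $\vartheta$.

We have $|\phi_{j,k}|\le C^ke^{C|Z|}$, and $Z(x)$ is Gaussian with bounded variance. For $k\ge3$, this gives
$$\mathbb E\|N_{j,k}\|_F^2\le C^kn^2\iint|\langle u_x,u_{x'}\rangle|^k\,d\mu\,d\mu\le C^kn\delta_n .$$
By (G2) and Lemma A.1, all orders $k\ge3$ together contribute $o(n)$. It remains to prove
$$\mathbb E_\vartheta\|R_{j,1}\|^2+\mathbb E_\vartheta\|R_{j,2}\|_F^2=o(n)\qquad(j\le t).\tag{13}$$

**Step 3: reduction to system $0$.** The remainders in (13) depend only on $(\zeta_s,G_s)_{s<t}$. Couple systems $\vartheta$ and $0$ by (H$_{t-1}$), and use the same $\omega^\perp$ in both. Mark the variables of system $0$ by primes.

The fields $X=((Z_s)_{s<j},(V_s)_{s\le j})$ satisfy
$$\int|X-X'|^2d\mu=\sum_{s<j}\frac{\|\zeta_s-\zeta_s'\|^2}n+\sum_{s\le j}\|\theta_s-\theta_s'\|^2 .$$
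The right side tends to zero in probability. By the moment bounds, it also tends to zero in mean. For $k=1,2$,
$$|\phi_{j,k}(x,X)-\phi_{j,k}(x,X')|\le C\min\{1,|X-X'|\}\,e^{C(|Z|+|Z'|)}.$$
By the Cauchy–Schwarz inequality, this difference tends to zero in $L^2(\mathbb P\otimes\mu)$. Then (8) gives $\mathbb E\|R_{j,k}-R'_{j,k}\|_F^2=o(n)$, uniformly in $\vartheta$. So it suffices to prove (13) in system $0$.

**Step 4: evaluation in system $0$.** Here the vectors $\zeta_s$ and $\sqrt n\,\tilde\theta_s$ are $C$-Lipschitz functions of a standard Gaussian vector, by (11) and $\|C_{ts}\|\le C$. The functions $\phi_{j,1}$ and $\phi_{j,2}$ are 4-regular. Gaussian integration by parts gives $\operatorname{Cov}(V_j,Z_s)=\varrho\,\ell_{js}(x)$ for $s<j$, and this covariance vanishes for $s\ge j$.

Apply Lemma A.2(c) and Lemma A.3. The functions
$$\mathbb E\phi_{j,1}-a_j,\qquad\mathbb E\phi_{j,2}-c_{jj},\qquad\mathbb E\,\partial_{Z_s}\phi_{j,1}-c_{js}/\varrho,\qquad\mathbb E\,\partial_{V_s}\phi_{j,1}+w_{js}$$
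tend to zero in $L^1(\mu)$. They are bounded, so they also tend to zero in $L^2(\mu)$.

Lemma A.2(a) and (8) now give $\mathbb E\|R_{j,2}\|_F^2=o(n)$. The variances of $Z_s(x)$ and $V_s(x)$ are bounded uniformly in $x$. Hence Lemma A.2(b) and (8) give, up to $o(1)$ in mean square,
$$\frac{N_{j,1}}{\sqrt n}=\int e\Big[a_j-\sum_{s\le j}w_{js}(V_s-\mathbb EV_s)+\sum_{s<j}\frac{c_{js}}\varrho Z_s\Big]d\mu=A_j(\tilde\theta)+\frac1{\varrho\sqrt n}\sum_{s<j}C_{js}\zeta_s .$$
This proves (13). Integrating the derivative in $\vartheta$ and then letting $\beta\to0$ proves (H$_t$). ∎

### B.2 Proof of Proposition 3.3

Here $a_1=w_{11}=0$ and $c_{11}=1$. Thus $\tilde G_1\sim\mathcal N(0,(1+\alpha^2)I/n)$.

The function
$$\Phi(G)=\int\cos\big(\langle e(x),G\rangle/M\big)\,d\mu(x)$$
is bounded and 1-Lipschitz. Put $\nu(x)=\|u_x\|^2/M^2\le1$. Then
$$\mathbb E\Phi(G_1)=\int e^{-\alpha^2\nu(x)/2}\Big(\int\cos\frac{\langle u_x,u_{x'}\rangle}M\,d\mu(x')\Big)^nd\mu(x),\qquad\mathbb E\Phi(\tilde G_1)=\int e^{-(1+\alpha^2)\nu/2}d\mu .$$
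For $|a|\le1$, we have $\cos a\ge1-a^2/2+a^4/30$. The $n$th power is therefore at least
$$e^{-\nu(x)/2}\Big(1+\frac n{30M^4}\int\langle u_x,u_{x'}\rangle^4d\mu(x')\Big)-O(1/n).$$
It follows that $\mathbb E\Phi(G_1)-\mathbb E\Phi(\tilde G_1)\ge\eta_n/(30eM^4)-O(1/n)$. ∎

## Appendix C. Equivalence with the Sequence Model

### C.1 Stability and covariance bounds

Call a $(b,\Gamma)$-recursion *$\epsilon$-consistent* if each equation in (3) holds up to an error of at most $\epsilon$.

**Lemma C.1.** *Consider two $\epsilon$-consistent recursions for the same algorithm, with $\epsilon\le1$. Suppose that $\sigma_p$, $\|\theta^*\|$ and the entries of their matrices are bounded by $K$. Then they can be coupled so that*
$$\mathbb E\|G-G'\|^2\le C\epsilon^{c},$$
*where $C,c>0$ depend only on $K,M,L,T$.*

*Proof.* Let $\nu_s$ be row $s$ of $b-b'$, and put
$$d_t=\max_{s,s'\le t}|\Gamma_{ss'}-\Gamma'_{ss'}|+\max_{s\le t}\nu_s\Gamma\nu_s^\top .$$
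Then $d_1\le2\epsilon$.

By (G3), the noises up to time $t$ can be coupled with $\mathbb E\|\xi-\xi'\|^2/n\le Cd_t$. The first equation in (3) gives, for $s\le t$,
$$\mathbb E\Big\|\sum_{s'}\nu_{ss'}(z_{s'}-\theta_{s'})\Big\|^2\le C(\nu_s\Gamma\nu_s^\top+\epsilon).$$
Subtract the two recursions and use the Lipschitz bounds. The gradients up to time $t$, and the iterates up to time $t+1$, then differ by at most $C(d_t+\epsilon)$ in mean square.

By (3), the entries of $\Gamma-\Gamma'$ up to time $t+1$ are at most $C\sqrt{d_t+\epsilon}$ in absolute value. The same holds for $(b\Gamma-b'\Gamma')_{t+1,s}$ with $s\le t$, and hence for $(\nu_{t+1}\Gamma)_s$. Since $\nu_{t+1}$ is bounded and supported on $s\le t$, we obtain $d_{t+1}\le C\sqrt{d_t+\epsilon}$. Iterate this inequality. ∎

**Lemma C.2.** *Assumption 1 and the feature bound in Assumption 2 imply Assumption 3. They also imply $\mathbb P(\|W\|>C)\le M/n$.*

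*Proof.* We use the following consequence of Tikhomirov's theorem [24]. Let $X\in\mathbb R^p$ be centered and isotropic, with $\mathbb E\langle X,a\rangle^4\le M$ for unit vectors $a$. For $N\ge2p$, the sample covariance of $N$ independent copies has norm at most
$$C(M)\Big(1+N^{-1}\max_i\|X_i\|^2\Big)$$
with probability at least $1-1/p$.

Apply this with $N=\lceil2Mn\rceil$ to the features multiplied by independent signs. Adding observations only increases $nW$, so the probability bound follows.

The matrix Chernoff inequality [25] gives $\mathbb P(\|W\|>t)\le p\,e^{-t/M}$ for $t\ge e^2$. Combining the two bounds gives $\mathbb E\|W\|^k\le C_k(1+(\log n)^k/n)$. ∎

### C.2 Proof of Theorem 3.1(a)

Choose a smooth function $\chi$ with $0\le\chi'\le1$, equal to the identity on $[-1,1]$ and constant on each side outside $[-2,2]$. For $B\ge1$, put
$$\chi_t(y,v)=B\chi\big((y-v_t)/B\big).$$
For fixed $B$ and $\alpha$, Theorem 3.2 applies to this clipped loss.

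Below, $o(1)$ denotes a quantity that vanishes when first $n\to\infty$ and then $\alpha+1/B\to0$. Constants do not depend on $\alpha$ or $B$. In particular, this is true of (11).

**Step 1: clipping has a small effect.** Run the original algorithm (1), with residuals $r_{it}=y_i-g_{\theta_t}(x_i)$. Let $\theta^{-i}$ be the run with the $i$th term deleted from every gradient. Let
$$\Omega=\Big\{\|W\|\le K,\ \frac1n\sum_iy_i^2\le K\Big\},$$
so that $\mathbb P(\Omega^c)\le C/K$. On $\Omega$, subtracting the two runs gives
$$\|\theta_t-\theta_t^{-i}\|\le C_K\frac{\|e(x_i)\|}n\sum_{s<t}|r_{is}| .$$
Since $\|e(x_i)\|^2\le Mn$, induction on $t$ yields
$$|r_{it}|\le C_K\sum_{s\le t}\big|y_i-g_{\theta_s^{-i}}(x_i)\big| .$$

The event $\Omega$ is contained in the analogous event with observation $i$ deleted. That event is independent of $(x_i,y_i)$, and $\|\theta_s^{-i}\|\le C_K$ on it. Assumption 2 therefore gives $\mathbb E[\mathbf 1_\Omega r_{it}^4]\le C_K$.

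On $\Omega$, the original run and the run (4) differ by at most
$$C_K\sum_t\bigg[\frac{\alpha\|\omega_t\|}{\sqrt n}+\Big(\frac1n\sum_ir_{it}^2\mathbf 1_{\{|r_{it}|>B\}}\Big)^{1/2}\bigg].$$
Their distance in $\mathsf d$ is thus at most $C/K+C_K(\alpha+1/B)$. Since $K$ is arbitrary, this distance is $o(1)$. By Theorem 3.2, it remains to compare model (5) with the sequence model.

**Step 2: the coefficients become scalar.** Write $\bar{\mathbb E}$ for expectation over $x\sim\mu$ and the variables in (6). Put $h_t=y-V_t$. Then $|r_t|\le C\sum_{s\le t}|h_s|$, and Assumption 2 gives
$$\bar{\mathbb E}V_t^4\le3M\,\mathbb E\|\tilde\theta_t\|^4,\qquad\Big\|\int e\,a_t\,d\mu\Big\|^2\le\bar{\mathbb E}r_t^2,\qquad\mathbb E\|\Xi_t\|^4\le3\big(Mn\,\bar{\mathbb E}r_t^2\big)^2 .$$
Induction on $t$ shows that $\mathbb E\|\tilde\theta_t\|^4$, $\bar{\mathbb E}h_t^4$ and $\bar{\mathbb E}r_t^4$ are bounded by $C$.

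Without clipping, (6) has the solution $r=(I+\ell(x))^{-1}h$. Clipping changes this solution and its derivative only on an event of probability at most $C/B^4$.

Set
$$\bar\ell_{ts}=\frac{\operatorname{tr}J_{ts}}n,\qquad\bar w=(I+\bar\ell)^{-1}.$$
By Condition 1 and (11), $\ell-\bar\ell\to0$ in $L^4(\mu)$. Hence
$$\bar{\mathbb E}|r-\bar wh|^2=o(1),\qquad\|w-\bar w\|_{L^4(\mu)}=o(1).$$
We also have $\int e(x)\,\mathbb E[h_s\mid x]\,d\mu=\theta^*-\mathbb E\tilde\theta_s$. By (8) and Hölder's inequality,
$$\mathbb E\Big\|A_t(\tilde\theta)-\sum_{s\le t}\bar w_{ts}(\theta^*-\tilde\theta_s)\Big\|^2=o(1).\tag{14}$$

Next put
$$\bar\Gamma_{ts}=\bar{\mathbb E}[h_th_s]=\sigma_p^2+\mathbb E\langle\tilde\theta_t-\theta^*,\tilde\theta_s-\theta^*\rangle,\qquad\bar c=\int c\,d\mu .$$
Then $\bar c=\bar w\bar\Gamma\bar w^\top+o(1)$. By duality, Condition 1, and $\|c_{ts}\|_{L^2}\le C$,
$$\frac1n\|C_{ts}-\bar c_{ts}I\|_{\mathrm{tr}}=\sup_{\|A\|\le1}\operatorname{Cov}_\mu\big(c_{ts}(x),\langle u_x,Au_x\rangle\big)=o(1).\tag{15}$$
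By (G3), we can couple $\Xi$ with $\xi\sim\mathcal N(0,\bar\Gamma\otimes I_p)$ so that $\mathbb E\|\Xi-\bar w\xi\|^2/n=o(1)$.

Together with (14), this shows that
$$\tilde G=\bar w(z-\tilde\theta)+o(1)$$
in mean square, where $z_t=\theta^*+\xi_t/\sqrt n$. Let $(\theta',G')$ be the $(I-\bar w,\bar\Gamma)$-recursion driven by $\xi$. The Lipschitz bounds give $\mathbb E\|\tilde G-G'\|^2=o(1)$.

**Step 3: consistency.** The recursion $(\theta',G')$ satisfies the first equation in (3) up to $o(1)$, by the definition of $\bar\Gamma$. For the second equation, Gaussian integration by parts and (15) give
$$\frac{\mathbb E\langle\tilde\theta_t,\Xi_s\rangle}{\sqrt n}=\frac1n\sum_{s'<t}\operatorname{tr}(J_{ts'}C_{s's})=(\bar\ell\bar w\bar\Gamma\bar w^\top)_{ts}+o(1).$$
Multiply on the right by $(\bar w^\top)^{-1}$, and use $\bar\ell\bar w=I-\bar w$. This gives
$$\frac{\mathbb E\langle\theta_t',\xi_s\rangle}{\sqrt n}=\big((I-\bar w)\bar\Gamma\big)_{ts}+o(1).$$
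The recursion is therefore $o(1)$-consistent, and Lemma C.1 shows that it is within $o(1)$ of the sequence model.

Neither the original run nor the sequence model depends on $\alpha$ or $B$. Their distance in $\mathsf d$ thus tends to zero as $n\to\infty$.

In the original run,
$$\|G_t\|\le C(1+\|W\|)^T\Big(1+\frac1n\sum_iy_i^2\Big)^{1/2}.$$
Both trajectories therefore have bounded third moments, and the coupling converges in mean square. Finally, $\|\theta_T^{\mathsf{seq}}-\theta^*\|$ has variance $O(1/n)$ by (G1). This gives the statement about the loss. ∎

### C.3 Proof of Theorem 3.1(b)

A quadratic form depends only on the symmetric part of its matrix, which is a difference of positive semidefinite matrices. If Condition 1 fails, we may therefore choose $0\preceq A\preceq I$ such that $a(x)=\langle u_x,Au_x\rangle$ has $\operatorname{Var}(a)\not\to0$.

Let $y=\pm\sqrt{a(x)/M}$ with an independent symmetric sign, so that $f^*=0$. Take $\theta_1=0$ and $\theta_2=A^{1/2}G_1$. The expected risk is
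$$\mathbb E[y^2a(x)]=\mathbb E[a^2]/M .$$
The sequence risk is
$$\mathbb Ey^2\cdot\operatorname{tr}A/n=(\mathbb Ea)^2/M .$$
Their difference is $\operatorname{Var}(a)/M$. ∎

## Appendix D. Verification of the Conditions and Proofs for Applications

### D.1 Proof of Proposition 3.5

On the sphere and the cube, $p\asymp d^D$, and invariance gives $\|e(x)\|^2=p$. The hypercontractive inequalities [26, 27] give $\mathbb Eg^4\le9^D(\mathbb Eg^2)^2$ for polynomials of degree at most $D$.

Let $\phi=\langle e,Ae\rangle$, with $A$ symmetric and $\|A\|\le1$. On the sphere, invariance shows that every unit tangent vector $v$ satisfies
$$\|\partial_ve\|^2=\frac1{d-1}\sum_j\mathbb E|\nabla e_j|^2\le\frac{pD(D+d-2)}{d-1}.$$
Thus $|\nabla\phi|\le C_D\,p$. The spherical Poincaré inequality gives $\operatorname{Var}\phi\le C_D\,p^2/d$.

On the cube, use the basis of monomials. Let $P_i$ project onto the monomials that contain $x_i$. Then $\|P_ie\|^2\le Dp/d$ and $\sum_iP_i\preceq DI$. Half the change of $\phi$ under a flip of $x_i$ is
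$$2\langle P_ie,Ae\rangle-2\langle P_ie,AP_ie\rangle .$$
The sum of the squares of these quantities is at most $16D^2p^2/d$. By the discrete Poincaré inequality, this bounds $\operatorname{Var}\phi$. This proves (a).

For (b), let the weights be at least $\pi_0$. Polynomials of degree at most $D$ are preserved by affine maps. Applying the bounds above to each component gives
$$g(x)^2\le\frac{C_Dd^D}{\pi_0}\,\mathbb Eg^2\ \text{ on the support},\qquad\mathbb Eg^4\le\frac{9^D}{\pi_0}(\mathbb Eg^2)^2 .$$
Since $p\asymp d^D$, Assumption 1 holds. Lemma C.2 then gives Assumption 3. ∎

### D.2 Proof of Corollary 4.1

**Strong convexity.** We use Oliveira's theorem [28]. Under the fourth moment bound, the sample second-moment matrix of an isotropic vector in dimension $m$ has smallest eigenvalue at least
$$1-C\sqrt{M(m+\log(2/\epsilon))/n}$$
with probability at least $1-\epsilon$.

For a small $c_0\le1/2$, we thus have $\Pi W\Pi\succeq\Pi/2$ with probability tending to one. On this event,
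$$\|\theta\|\le\sqrt2\,\|W^{1/2}\theta\|+\big(1+\sqrt{2\|W\|}\big)\|(I-\Pi)\theta\| .$$
By Lemma C.2, the objective is strongly convex with a fixed modulus, with probability tending to one.

**Existence and bounds.** Write $b=n^{-1}\mathbb E\operatorname{div}\pi_w(z)$. Almost everywhere,
$$0\preceq\nabla\pi_w\preceq w\big(w+\kappa(I-\Pi)\big)^{-1}.$$
Hence $0\le b\le\frac12+Mw/\kappa$. Put $w_0=1/(2+2M/\kappa)$. The map $w\mapsto w/(w+b)$ sends $[w_0,1]$ into itself, and every solution of (7) has $w\ge w_0$.

A proximal map is firmly nonexpansive. Gaussian integration by parts therefore gives
$$\mathbb E\|\pi_w(z)-\pi_w(\theta^*)\|^2\le\tau^2b .$$
Since $\pi_w(0)=0$, we also have $\|\pi_w(\theta^*)-\theta^*\|\le\|\theta^*\|$. Thus
$$\tau':=\big(\sigma_p^2+\mathbb E\|\pi_w(z)-\theta^*\|^2\big)^{1/2}\le(\mathbb Ey^2)^{1/2}+\tau\sqrt b .\tag{16}$$

Let $\tau_1=(\mathbb Ey^2)^{1/2}/(1-\sqrt{1-w_0})$. By Brouwer's theorem, the continuous map
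$$(w,\tau)\mapsto\Big(\frac w{w+b},\ \min\{\tau',2\tau_1\}\Big)$$
has a fixed point in $[w_0,1]\times[\sigma_p,2\tau_1]$. At this point $b=1-w\le1-w_0$. Then (16) gives $\tau\le\tau_1$, so the fixed point solves (7). The same bounds hold for every solution.

**A stationary algorithm.** Fix a solution of (7), with $b=1-w$. Choose $\theta_1$ with $\|\theta_1-\theta^*\|^2=\tau^2-\sigma_p^2$. Starting from $R_0=0$, define
$$R_t=G_t+bR_{t-1},\qquad\theta_{t+1}=\pi_w(\theta_t+R_t).$$
For each fixed number of steps, this is a Lipschitz algorithm.

In its sequence model, take $b_{t,t-1}=b$ and all other $b_{ts}=0$. Then
$$R_t=z_t-\theta_t,\qquad\theta_{t+1}=\pi_w(z_t).$$
By (7) and induction, $\Gamma_{tt}=\tau^2$ for all $t$. Gaussian integration by parts verifies the second equation in (3).

Put $\Delta_t=\mathbb E\|\theta_{t+1}-\theta_t\|^2=2(\tau^2-\Gamma_{t,t+1})$. Firm nonexpansiveness and integration by parts give
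$$\Delta_{t+1}\le\mathbb E\big\langle\pi_w(z_{t+1})-\pi_w(z_t),\,z_{t+1}-z_t\big\rangle=b\,\Delta_t .$$
Moreover, $\mathbb E\|z_{t+1}-z_t\|^2=(p/n)\Delta_t$. The increments of $\theta_t$ and $R_t$ thus have mean square at most $C(1-w_0)^t$. By Theorem 3.1, the same bound holds for the actual run, up to an error that vanishes as $n\to\infty$ with $t$ fixed.

In the actual run, $w(\theta_t+R_t-\theta_{t+1})$ is a subgradient of $\Psi$ at $\theta_{t+1}$. Also, $G_{t+1}=wR_t+(R_{t+1}-R_t)$. The full objective therefore has the subgradient
$$-(R_{t+1}-R_t)-w(\theta_{t+1}-\theta_t)$$
at $\theta_{t+1}$. By strong convexity,
$$\limsup_{n\to\infty}\mathsf d\big(\hat\theta,\pi_w(z)\big)\le C(1-w_0)^{t/2}.$$
Let $t\to\infty$. The formula for the loss follows from (7), since $\|\pi_w(z)-\theta^*\|$ has variance $O(1/n)$. ∎

### D.3 Proof of Corollary 4.2

The eigenvalue of degree $j$ is of order $d^{-j}$, and all eigenvalues of higher degree are $O(d^{-j-1})$; see [1, Appendix E]. In particular, $\varsigma=O(1)$.

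Let $\Pi$ project onto the degrees below $D$. Its rank is $o(n)$, and $\lambda/\lambda_j\asymp1$ in degree $D$. By Proposition 3.5, Corollary 4.1 applies to $\Psi$. Let $\hat\theta$ be the corresponding estimator.

Put $K_>=(k_>(x_i,x_j))_{i,j}$. We claim that
$$\|K_>-k_>(x,x)I\|\to0\quad\text{in probability}.$$
By [29, Proposition 3], the normalized Gegenbauer Gram matrix of a fixed degree $j$ converges to $I$ in operator norm when $n=O(d^{j-1})$. This handles the degrees $D<j\le2D$. The off-diagonal part of all remaining degrees has expected squared Frobenius norm $O(n^2d^{-2D-1})=o(1)$. The claim follows.

Now minimize the objective over the component of $g$ in degrees above $D$. Writing $r_i=y_i-g_\theta(x_i)$, we find that $\theta(\hat g)$ minimizes
$$\frac1{2n}\,r^\top Hr+\Psi(\theta),\qquad H=(1+\varsigma)\Big(I+\frac{K_>}{n\lambda}\Big)^{-1}.$$
By the claim, $\|H-I\|\to0$ in probability. This objective is therefore strongly convex with a fixed modulus, with probability tending to one.

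At $\hat\theta$, we have $\|r\|\le\|y\|$. The objective thus has a subgradient there of norm at most
$$\|W\|^{1/2}\,\|H-I\|\,\|y\|/\sqrt n=o_{\mathbb P}(1).$$
Hence $\|\theta(\hat g)-\hat\theta\|\to0$ in probability.

Finally, comparison with $g=0$ gives $\lambda\|\hat g\|_{\mathcal H}^2\le\|y\|^2/n$. The component of $\hat g$ in degrees above $D$ therefore has squared $L^2$ norm $O_{\mathbb P}(d^{-D-1}/\lambda)=O_{\mathbb P}(1/d)$. Corollary 4.1 completes the proof. ∎

## References

[1] Y. Li, Y. Cheng, Z. Chen and Q. Lin. Risk equivalence between RKHS regression and sequence models for Lipschitz spectral algorithms. arXiv:2609.08817, 2026.

[2] C. Cheng and A. Montanari. Dimension free ridge regression. *Annals of Statistics* 52, 2024.

[3] T. Misiakiewicz and B. Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938, 2024.

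[4] C. Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254, 2026.

[5] D. Malzahn and M. Opper. Statistical mechanics of learning: a variational approach for real data. *Physical Review Letters* 89, 2002.

[6] M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Transactions on Information Theory* 57, 2011.

[7] R. Berthier, A. Montanari and P.-M. Nguyen. State evolution for approximate message passing with non-separable functions. *Information and Inference* 9, 2020.

[8] M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. *Conference on Learning Theory*, 2020.

[9] M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. *IEEE Transactions on Information Theory* 58, 2012.

[10] C. Thrampoulidis, E. Abbasi and B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. *IEEE Transactions on Information Theory* 64, 2018.

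[11] D. Donoho and A. Montanari. High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probability Theory and Related Fields* 166, 2016.

[12] M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572, 2021.

[13] M. Lovig, T. Wang and Z. Fan. On universality of non-separable approximate message passing algorithms. Preprint, 2025.

[14] Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. *Annals of Statistics* 51, 2023.

[15] A. Montanari and B. Saeed. Universality of empirical risk minimization. *Conference on Learning Theory*, 2022.

[16] R. Dudeja, S. Sen and Y. M. Lu. Spectral universality in regularized linear regression with nearly deterministic sensing matrices. *IEEE Transactions on Information Theory* 70, 2024.

[17] C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146, 2026.

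[18] Z. Bai and W. Zhou. Large sample covariance matrices without independence structures in columns. *Statistica Sinica* 18, 2008.

[19] P. Yaskov. Necessary and sufficient conditions for the Marchenko–Pastur theorem. *Electronic Communications in Probability* 21, 2016.

[20] S. Chatterjee. A generalization of the Lindeberg principle. *Annals of Probability* 34, 2006.

[21] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probability Theory and Related Fields* 143, 2009.

[22] A. Dembo, E. Lubetzky and O. Zeitouni. Universality for Langevin-like spin glass dynamics. *Annals of Applied Probability* 31, 2021.

[23] Y. Li and Q. Lin. Improving adaptivity via over-parameterization in sequence models. *Advances in Neural Information Processing Systems*, 2024.

[24] K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. *International Mathematics Research Notices*, 2018.

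[25] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 2012.

[26] A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Annales de l'Institut Fourier* 20, 1970.

[27] W. Beckner. Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. *Proceedings of the National Academy of Sciences* 89, 1992.

[28] R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probability Theory and Related Fields* 166, 2016.

[29] B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari. Linearized two-layers neural networks in high dimension. *Annals of Statistics* 49, 2021.
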